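\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\numberwithin{equation}{section}

\begin{document}
\title{The asymptotic existence of\\ super-regular Steiner 2-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Steiner 2-design is super-regular under an abelian group $G$ if its points are the elements of $G$, its blocks are zero-sum, and its block set is invariant under translation. Buratti and Naki\'c found infinitely many such designs for each block size $k$ which is neither singly even nor of the form $2^n3\geq12$. For every $k$ which is not a power of 2, we characterize all sufficiently large groups that carry such a design. For powers of 2 we do the same when $2G$ is large. It follows that a super-regular $2$-$(k^t,k,1)$ design exists for every $k\not\equiv2\pmod4$ and all large $t$, which settles the case $k=2^n3$. We also give explicit necessary and sufficient conditions on a large number $v$ of points; when 8 divides $k$, these assume that $v$ is divisible by a large power of 2. Finally, we show that strictly additive Steiner 2-designs exist for every block size, and that they need not be regular.
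\end{abstract}

\section{Introduction}

A $2$-$(v,k,1)$ design, or {\it Steiner $2$-design}, consists of $v$ {\it points} and a family of $k$-sets of points, the {\it blocks}, covering each pair of points exactly once. We always assume $k\geq3$. Let $G$ be a finite abelian group. A subset of $G$ is {\it zero-sum} if the sum of its elements is $0$. A design with point set $G$ is {\it strictly $G$-additive} if all its blocks are zero-sum. It is {\it $G$-regular} if the translations of $G$ preserve its block set, and {\it $G$-super-regular} if it has both properties.

Additive designs, whose points may form any subset of $G$, were introduced by Caggegi, Falcone and Pavone \cite{CFP}. Buratti and Naki\'c \cite{BN} introduced super-regular designs in order to find additive Steiner 2-designs with new block sizes. They showed that a $G$-super-regular $2$-$(v,k,1)$ design requires $kG=0$, $k\not\equiv2\pmod4$, and
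\begin{equation}\label{adm}
v\equiv k\pmod{k(k-1)},\qquad v\text{ and }k\text{ have the same prime divisors}.
\end{equation}
Their main theorem provides infinitely many examples for each $k\not\equiv2\pmod4$, except possibly for $k=2^n3\geq12$. When $k$ is not a prime power, all their examples have $v=kq$ with $q$ a prime power. The recent list of known additive Steiner 2-designs in \cite{BGMNW} records no improvement of this theorem. It contains, for instance, no example with block size $22$, $34$ or $96$.

Our aim is to decide the existence problem for each large group. A group is {\it binary} if it has exactly one involution. A {\it partial spread} is a set of subgroups with pairwise trivial intersections. Its {\it leave} is the set of non-zero elements lying in none of them.

\begin{defn}
A {\it test function} on $G$ is a map $\varphi:G\to\Q/\Z$ of one of the following two kinds.
\begin{itemize}
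\item A {\it quadratic form}: $\varphi(-g)=\varphi(g)$ for all $g$, and the map $\beta(g,h)=\varphi(g+h)-\varphi(g)-\varphi(h)$ is biadditive.
\item A {\it cubic test}: $\varphi=\frac12\lambda_1\lambda_2\lambda_3$ for three homomorphisms $\lambda_i:G\to\Z_2$.
\end{itemize}
\end{defn}

\begin{defn}
A partial spread of subgroups of order $k$, with leave $X$, is {\it balanced} if:
\begin{itemize}
\item[(B1)] no member is binary, and $X$ contains no involution;
\item[(B2)] $k(k-1)$ divides $|X|$;
\item[(B3)] every test function sums to zero over a set of representatives of the pairs $\{g,-g\}\subset X$.
\end{itemize}
\end{defn}

\begin{thm}\label{main}
For every $k\geq3$ there is a constant $C$ with the following property. Let $G$ be an abelian group of order $v\geq C$. If $k$ is a power of $2$, assume also that $|2G|\geq C$. Then a $G$-super-regular $2$-$(v,k,1)$ design exists if and only if $kG=0$ and $G$ has a balanced partial spread of subgroups of order $k$.
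\end{thm}

We next turn this into conditions on $v$. If $k$ is a prime power, (\ref{adm}) says that $v$ is a power of $k$, and the affine spaces over $\F_k$ realize all these values. For the other block sizes, write $n_p$ for the largest power of the prime $p$ dividing $n$.

\begin{thm}\label{spectrum}
Let $k$ be neither a prime power nor singly even, and let $v$ satisfy {\rm(\ref{adm})}.

{\rm(a)} Suppose that $8\nmid k$ and $v$ is sufficiently large. A super-regular $2$-$(v,k,1)$ design exists if and only if some positive integer $s\equiv1\pmod k$ satisfies the following conditions.
\begin{itemize}
\item[\rm(S1)] $s(k_p-1)\leq v_p-1$ for every odd prime $p\mid k$.
\item[\rm(S2)] If $k_3=3$, then either $s=1$ and $v\equiv k\pmod9$, or $s>1$ and $\frac{v_3-1}2-s\notin\{3,6\}$.
\item[\rm(S3)] If $k_2=4$, then $3s+1$ is a power of $4$ and $3s+1\leq v_2\leq(3s+1)^2$; if moreover $s=1$, then $v_2=16$ or $v\equiv k\pmod{16}$.
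\end{itemize}

{\rm(b)} Suppose that $k_2=2^n\geq8$ and $v_2=2^a$ is sufficiently large. A super-regular $2$-$(v,k,1)$ design exists if and only if
$$\frac{2^{\lceil a/n\rceil}}{k_2-1}<\frac{v_p}{k_p-1}\quad\text{for every odd prime }p\mid k.$$
\end{thm}

In particular, none of the possible exceptions in \cite{BN} is a real one.

\begin{cor}\label{powers}
If $k\not\equiv2\pmod4$, then a super-regular $2$-$(k^t,k,1)$ design exists for all sufficiently large $t$.
\end{cor}

If regularity is dropped, the singly even block sizes can be reached too.

\begin{thm}\label{strict}
Let $p$ be an odd prime divisor of $k\geq6$. There is a strictly $\F_v$-additive $2$-$(v,k,1)$ design for every sufficiently large power $v$ of $p$ with $v\equiv1\pmod{(k-1)k/k_p}$. If $k$ is not a prime power, this design is not regular under any abelian group.
\end{thm}

Together with the affine spaces, this gives infinitely many strictly additive Steiner 2-designs for every block size. The last two statements answer questions (Q1), (Q2) and (Q3) of \cite{BN} in the affirmative. All our existence results are asymptotic, and they provide no small examples.

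The construction in \cite{BN} uses cyclotomy, whereas we use absorption. We follow the plan of the recent proofs of the existence of designs by Delcourt and Postle \cite{DP} and Keevash \cite{K}: a random reserve, one absorber for all its possible remainders, and an almost perfect packing. Local decoders, splitting and elimination are adapted from \cite{K}, and the correction of degrees in Lemma \ref{almost} is the regularity boosting of \cite{GKLO}. The use of a sparse graph to route absorption is in the spirit of Montgomery \cite{M}. These works prescribe neither a group of automorphisms nor block sums. Almost perfect packings invariant under a semiregular group, with no condition on sums, were recently obtained by Chee \cite{Ch}.

The paper is organized as follows. Section 2 shows that a balanced partial spread is necessary. Section 3 solves the problem when base blocks may have negative multiplicities, and Section 4 constructs the absorbers. Theorem \ref{main} is proved in Section 5, Theorem \ref{spectrum} and its corollary in Section 6, and Theorem \ref{strict} in Section 7. We end with some open questions.

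\section{Elementary facts about balanced partial spreads}

Put $I(G)=\{g\in G:2g=0\}$, abbreviated to $I$, and let $G_p$ be the Sylow $p$-subgroup of $G$. The {\it list of differences} of a family of sets is the multiset of all $x-y$ with $x,y$ distinct elements of the same member.

\begin{lem}[{\cite[Section 3]{BN}}]\label{DF}
A $G$-super-regular $2$-$(v,k,1)$ design exists if and only if $kG=0$ and there is a partial spread of non-binary subgroups of order $k$ whose leave is the list of differences of a family of zero-sum $k$-subsets of $G$.
\end{lem}

The blocks are the cosets of the subgroups and the translates of the members of the family. Note that a quadratic form satisfies $\beta(g,g)=2\varphi(g)$ and $\varphi(ng)=n^2\varphi(g)$.

\begin{lem}\label{tests}
Let $kG=0$ and $x_1+\dots+x_k=0$. Then $\sum_{i<j}\varphi(x_i-x_j)=0$ for every test function $\varphi$.
\end{lem}
\begin{proof}
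For a quadratic form the sum is $k\sum_i\varphi(x_i)-\varphi(\sum_ix_i)$. Since $k\beta=0$, the map $k\varphi$ is additive, and both terms vanish.

A non-zero cubic test exists only if $|G|$, and hence $k$, is even. Let $a_i,b_i,c_i\in\Z_2$ be the three images of $x_i$. Then $\sum_{i<j}(a_i+a_j)(b_i+b_j)(c_i+c_j)$ equals
$$(k-1)\sum_ia_ib_ic_i+\sum_{i\neq j}(a_ib_ic_j+a_ib_jc_i+a_jb_ic_i)=(k+2)\sum_ia_ib_ic_i,$$
which is zero.
\end{proof}

An involution occurs an even number of times in any list of differences, and each $k$-set has $k(k-1)$ differences. The two lemmas therefore give the following.

\begin{prop}\label{necessary}
If a $G$-super-regular $2$-$(v,k,1)$ design exists, then $kG=0$ and $G$ has a balanced partial spread of subgroups of order $k$.
\end{prop}

Suppose that $kG=0$ and $v>1$. Then $v\not\equiv1\pmod k$, so a balanced partial spread $\cH$ has size $s\geq1$. Hence $k$ divides $v$, and $k$ is not singly even. As $|X|=v-1-s(k-1)$, condition (B2) amounts to (\ref{adm}) together with $s\equiv1\pmod k$.

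For a subgroup $K$, let $\tau_\varphi(K)=\sum_{g\in K}\varphi(g)$, and let $\sigma_\varphi(K)$ be the sum of $\varphi$ over representatives of the pairs $\{g,-g\}\subset K\setminus I$. Given (B1), condition (B3) reads
\begin{equation}\label{balance}
\sigma_\varphi(G)=\sum_{H\in\cH}\sigma_\varphi(H).
\end{equation}
Every test function is a sum of test functions each factoring through the projection onto some $G_p$. So (\ref{balance}) splits into one condition {\it at $p$} for each prime $p$.

\begin{lem}\label{odd}
Let $\varphi$ be a quadratic form factoring through $G_p$, with $p$ odd. Then $\sigma_\varphi(K)=0$ unless $p=3$ and $K_3=\langle g\rangle$ is non-trivial and cyclic. In that case $\sigma_\varphi(K)=\frac{|K|}3\varphi(g)$.
\end{lem}
\begin{proof}
The order of $\varphi(g)$ divides that of the $p$-part of $g$, and $2\sigma_\varphi(K)=[K:K_p]\,\tau_\varphi(K_p)$. Doubling permutes $K_p$, so $3\tau_\varphi(K_p)=0$. This settles $p>3$. If $K_3=K'\times K''$ with both factors non-trivial, then
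$\tau_\varphi(K_3)=|K''|\tau_\varphi(K')+|K'|\tau_\varphi(K'')=0$;
the mixed terms cancel because $K'$ is zero-sum. If $K_3=\langle g\rangle$ has order $n>1$, then $\sigma_\varphi(K_3)=\frac n3\cdot\frac{n^2-1}8\varphi(g)$, and $\frac{n^2-1}8\equiv1\pmod3$.
\end{proof}

Now let $\varphi$ factor through $G_2$. If $[K:K_2]=w$, then
$$\sigma_\varphi(K)=\sigma_\varphi(K_2)+\tfrac{w-1}2\tau_\varphi(K_2)=w\sigma_\varphi(K_2)+\tfrac{w-1}2\tau_\varphi(I(K)).$$
The members of $\cH$ partition the involutions. So, with $w=v/v_2$ and $w'=k/k_2$, the condition at 2 is
\begin{equation}\label{two}
w\sigma_\varphi(G_2)+\tfrac{w-w'}2\tau_\varphi(I)=w'\sum_{H\in\cH}\sigma_\varphi(H_2).
\end{equation}

\begin{lem}\label{rank}
If $|I|\geq32$, the left side of {\rm(\ref{two})} is zero.
\end{lem}
\begin{proof}
We show that $\sigma_\varphi(G_2)=\tau_\varphi(I)=0$. For a cubic test, this holds because the fibres of $(\lambda_1,\lambda_2,\lambda_3)$ on $G_2$ and on $I$ have sizes divisible by 4.

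A quadratic form is a sum of forms each depending on at most two cyclic factors. We may thus assume that $G_2=K\times K'$, where $\varphi$ factors through $K$ and $|I(K')|\geq8$. Then
$$\sigma_\varphi(G_2)=|K'|\sigma_\varphi(K)+\tfrac{|K'|-|I(K')|}2\tau_\varphi(I(K)),\qquad\tau_\varphi(I)=|I(K')|\tau_\varphi(I(K)).$$
Tripling permutes the pairs $\{g,-g\}$ of $K\setminus I$, so $8\sigma_\varphi(K)=0$. Also $4\varphi$ vanishes on $I$. The assertion follows.
\end{proof}

\section{Signed difference families}

From here until Theorem \ref{exact} inclusive, $k\geq6$ is fixed, $m=\binom k2$, and $G$ has order $v$ with $kG=0$. Implied constants depend only on $k$.

The {\it class} of $g$ is $[g]=\{g,-g\}$, and $[X]$ is the set of classes of elements of $X$. Let $M(G)$ be the free abelian group on all classes, including $[0]$. We identify a set with the formal sum of its elements.

By a {\it tuple} we mean an element of the group
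$$\cZ=\{x\in G^k:x_1+\dots+x_k=0\}.$$
For a pair of indices $e=\{i,j\}$ with $i<j$, put $x_e=x_i-x_j$; we write $12$ for $\{1,2\}$. Let $\partial x=\sum_e[x_e]$, and let $\Lambda(G)$ be the subgroup of $M(G)$ generated by all $\partial x$. A {\it signed sum of $n$ tuples} is an expression $\pm\partial x^1\pm\dots\pm\partial x^n$.

If $x$ is uniformly random in $\cZ$, any $k-1$ of its entries are independent and uniform. In particular, $(x_e,x_{e'})$ is uniform in $G^2$ whenever $e\neq e'$.

Given $h_1,\dots,h_4\in G$, consider the following tuples, padded with zeros:
\begin{align*}
u^1&=(h_1,0,-h_1,0,0,0),&u^2&=(h_2,0,0,-h_2,0,0),\\
u^3&=(0,-h_3,0,0,h_3,0),&u^4&=(0,-h_4,0,0,0,h_4).
\end{align*}
Every pair of indices other than $12$ is disjoint from the support of some $u^i$. Hence, for every tuple $x$, summing over $S\subset\{1,2,3,4\}$ gives
\begin{equation}\label{fourth}
\sum_S(-1)^{|S|}\partial\Big(x+\sum_{i\in S}u^i\Big)=\sum_S(-1)^{|S|}\Big[x_{12}+\sum_{i\in S}h_i\Big].
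\end{equation}

\begin{prop}\label{lattice}
Suppose that $v$ is odd or $4\mid k$. An element $L$ of $M(G)$ lies in $\Lambda(G)$ if and only if its coefficient sum is divisible by $m$ and every test function, extended linearly, vanishes on $L$.
\end{prop}
\begin{proof}
Necessity follows from Lemma \ref{tests}. For the converse, it suffices to show that every homomorphism $\varphi:M(G)\to\Q/\Z$ vanishing on $\Lambda(G)$ vanishes on $L$. Regard $\varphi$ as an even function on $G$. The zero tuple gives $m\varphi(0)=0$. So the constant function $\varphi(0)$ vanishes on $\Lambda(G)$ and on $L$, and we may assume that $\varphi(0)=0$. Put
$$\beta(a,b)=\varphi(a+b)-\varphi(a)-\varphi(b),\qquad t(a,b,c)=\beta(a,b+c)-\beta(a,b)-\beta(a,c).$$
By (\ref{fourth}), all fourth differences of $\varphi$ vanish. Thus the symmetric function $t$ is additive in each variable. Since $\varphi$ is even, $t(a,b,c)=t(-a,-b,-c)$, so $2t=0$. If $v$ is odd, then $t=0$, so $\varphi$ is a quadratic form and we are done.

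Let $4\mid k$ and put $\omega(a,b)=t(a,b,b)$. Taking $c=-b$ gives
\begin{equation}\label{par}
\varphi(a+b)+\varphi(a-b)=2\varphi(a)+2\varphi(b)+\omega(a,b).
\end{equation}
Hence $\omega$ is symmetric, and therefore biadditive. As $m$ is even,
$$0=\beta(a,kb)=k\beta(a,b)+m\omega(a,b)=k\beta(a,b).$$
Apply $\varphi$ to $\partial(a,b,c,0,\dots,0)$, where $c=-a-b$. Using (\ref{par}), we get
\begin{align*}
0&=k(\varphi(a)+\varphi(b)+\varphi(c))+\omega(a,b)+\omega(b,c)+\omega(c,a)\\
&=2k\varphi(c)+\omega(c,c)+\omega(a,b).
\end{align*}
So $\omega(a,b)$ depends only on $a+b$, and it equals $\omega(a+b,0)=0$.

Thus $t$ is an alternating trilinear form on the $\F_2$-space $G/2G$, with values in $\{0,\frac12\}$. Such a form is a sum of halves of $3\times3$ minors, and each of these is the third difference of a cubic test. Subtracting these tests from $\varphi$ leaves a quadratic form. Hence $\varphi(L)=0$.
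\end{proof}

The next lemma isolates a single class by means of well-distributed tuples.

\begin{lem}\label{decoder}
Put $N=mk^3$. For every $g\in G$ there are random tuples $x,z^1,\dots,z^n$, with $n=O(1)$, which always satisfy
$$N[g]=N\partial x\pm\partial z^1\pm\dots\pm\partial z^n.$$
Here $x$ is uniform among the tuples with $x_{12}=g$, and each $z^i$ is uniform in $\cZ$.
\end{lem}
\begin{proof}
In $\Z[t]/(t^k-1)$ we have $(1-t)(1+t+\dots+t^{k-1})=0$, so $k(1-t)$ is a multiple of $(1-t)^2$. Hence $k^3(1-t)$ is a multiple of $(1-t)^4$. Given $z\in\cZ$ and $h\in G$, map $t^j$ to $[z_{12}+jh]$. The image of $t^j(1-t)^4$ is given by (\ref{fourth}), with all $h_i=h$ and with $z+ju^1$ in place of $x$. It follows that $k^3([z_{12}]-[z_{12}+h])$ is a signed sum of $O(1)$ tuples $z+u$, where each $u$ depends only on $h$.

Now let $y,z$ be independent and uniform in $\cZ$. We have
$$N[z_{12}]=k^3\partial y+\sum_ek^3([z_{12}]-[y_e]).$$
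Each $h=y_e-z_{12}$ is independent of $z$. So $N[z_{12}]$ is a signed sum of $O(1)$ tuples, each uniform in $\cZ$.

Finally, choose $x$ as in the statement and write $N[g]=N\partial x-\sum_{e\neq12}N[x_e]$. Each of these $x_e$ is uniform in $G$. It can therefore be taken as $z_{12}$ for a uniform tuple $z$, and the previous paragraph applies.
\end{proof}

\begin{lem}\label{pool}
For every set $R$ of classes there is a list $\cP$ of $O(|R|+v^{3/4})$ tuples, with repetitions allowed, such that every subset of $R$ belonging to $\Lambda(G)$ is a combination of the $\partial x$, $x\in\cP$, with coefficients $0,\pm1$.
\end{lem}
\begin{proof}
For any subgroup $K$, the group $\Lambda(K)$ is generated by $O(|K|)$ tuples. Indeed, Lemma \ref{decoder} applied to $K$ gives $O(|K|)$ tuples whose span contains $NM(K)$. This span has index at most $N^{|K|}$ in $M(K)$, and adjoining a tuple outside the span at least halves the index.

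Write $G$ as a product of cyclic groups, each of order at most $k$. Distribute these among four direct factors $K_1,\dots,K_4$, always enlarging the smallest. Then each $|K_i|\geq v^{1/4}/k$. Let $\pi_S$ be the projection onto $K_S=\prod_{i\in S}K_i$. By (\ref{fourth}), $c_g=\sum_S(-1)^{|S|}[\pi_Sg]$ is a signed sum of 16 tuples. If $L\subset R$ belongs to $\Lambda(G)$, then
$$L=\sum_{[g]\in L}c_g-\sum_{|S|\leq3}(-1)^{|S|}\pi_S(L),$$
where $\pi_S(L)\in\Lambda(K_S)$ and $|K_S|\leq kv^{3/4}$. Thus one list $\cP_0$ of $O(|R|+v^{3/4})$ tuples spans all these $L$ over $\Z$.

Reduce the coefficients in such an expression for $L$ to their residues in $\{0,\dots,N-1\}$. The result is $L-NL'$ with $L'\in M(G)$. The coefficient of a class $a$ in $L'$ is at most $d(a)$ in absolute value, where $d(a)$ is its coefficient in $R+\sum_{x\in\cP_0}\partial x$. Let $\cP$ consist of $N$ copies of $\cP_0$ and, for each $a$, of $d(a)$ copies of the tuples in a fixed signed sum for $Na$ given by Lemma \ref{decoder}. This list is as required, since $\sum_ad(a)=|R|+m|\cP_0|$.
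\end{proof}

\section{Absorbers}

Fix $T=G$ or $T=\{0\}$; the second case is needed only in Section 7. An {\it edge} is an orbit, under translation by $T$, of an unordered pair $\{g,h\}$ with $g\neq h$. Its {\it label} is $[g-h]$. A {\it loop} is an orbit of a pair $\{g,g\}$. Let $\partial_Tx$ be the formal sum of the $m$ edges or loops given by the pairs $\{x_i,x_j\}$. It is unchanged when $x$ is reordered or translated by an element of $T$. For $T=G$, edges are just non-zero classes and $\partial_T=\partial$.

A formal sum is {\it decomposable} if it is a sum, possibly empty, of terms $\partial_Tx$. A {\it link} of an edge $a$ is a set $W$ of $m-1$ edges such that $a+W=\partial_Tx$ for some tuple $x$.

Throughout this section $F$ is a set of classes containing $[I]$. A family of edges is {\it fresh} if its labels are distinct and lie outside $F$.

\begin{thm}\label{absorber}
There is $\delta_1=\delta_1(k)>0$ with the following property. If $\cP$ is a list of tuples and $|F|+|\cP|\leq\delta_1v$, then there is a fresh set $A$ of $O(|\cP|)$ edges such that $A+L$ is decomposable for every set of edges $L$ which is a combination of the $\partial_Tx$, $x\in\cP$, with coefficients $0,\pm1$. In particular, $A$ is decomposable.
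\end{thm}

All parts of $A$ come from one configuration. For a pair of indices $e$, let $\cZ_e$ be the group of tuples whose two entries in $e$ are zero. Given a tuple $x$ and an element $u^e\in\cZ_e$ for each $e$, put
$$x^S=x+\sum_{e\in S}u^e$$
for every set $S$ of pairs of indices. These sets are the vertices of an $m$-dimensional {\it cube}. For $e\notin S$, the {\it side} $(S,e)$ joins $S$ to $S\cup\{e\}$. The tuples at its two ends have the same entries in the positions of $e$. The side {\it carries} the edge or loop formed by these entries, with difference $x^S_e$. Thus $\partial_Tx^S$ is the sum of what is carried by the $m$ sides at $S$. Each side has one even and one odd end, so
\begin{equation}\label{trade}
\sum_{|S|\text{ even}}\partial_Tx^S=\sum_{|S|\text{ odd}}\partial_Tx^S.
\end{equation}

In a {\it cube with one root}, $x$ is given, the $u^e$ are independent and uniform, and the root is $\emptyset$. In a {\it cube with two roots}, $x$ and $u^{12}$ are given, the other $u^e$ are independent and uniform, and the roots are $\emptyset$ and $\{12\}$. So any two tuples agreeing in their first two entries can be placed at the two roots. A side is {\it old} if it meets a root, and {\it new} otherwise.

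\begin{lem}\label{fresh}
Let $|F|\leq\delta v$.
\begin{itemize}
\item[\rm(i)] If $x_1\neq x_2$ and $u$ is uniform in $\cZ_{12}$, then the $m-1$ pairs of $x+u$ in positions other than $12$ form a fresh family with probability $1-O(\delta)$.
\item[\rm(ii)] In either kind of cube, the difference on each new side is uniform in $G$.
\item[\rm(iii)] Suppose that the old sides carry no loops and, if there are two roots, that their labels are distinct. Then the new sides carry a fresh family with probability $1-O(\delta)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $u$ be uniform in $\cZ_f$. Any $k-3\geq3$ of its entries outside $f$ are independent and uniform. So $u_e$ is uniform for $e\neq f$, which gives (ii). It also shows that each label considered in (i) or (iii) lies in $F$ with probability at most $2\delta$.

For $e,e'\neq f$, the element $u_e\pm u_{e'}$ is uniform in $G$ or in $2G$, with two exceptions:
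\begin{itemize}
\item $e=e'$ and the sign is minus;
\item $e,e',f$ form a triangle, and the sign is such that $z_e\pm z_{e'}$ is identically $z_f$ or $-z_f$.
\end{itemize}
To see this, delete the entries in $f$. Outside the exceptions, what remains is a non-zero form whose non-zero coefficients are $\pm1$ or $\pm2$. Its variables are independent unless $k=6$ and $e,e',f$ are disjoint, in which case it equals twice the sum of two entries. So, outside the exceptions, $u_e\pm u_{e'}$ takes any given value with probability at most $1/|2G|=|I|/v\leq\delta$.

In (i), for $e\neq e'$, the exceptional value of $(x+u)_e\pm(x+u)_{e'}$ is $\pm x_{12}\neq0$. Hence two labels coincide with probability $O(\delta)$.

For (iii), take distinct new sides $(S,e)$ and $(S',e')$, and consider $x^S_e\pm x^{S'}_{e'}$. If some random $u^f$ occurs in only one term, this element is uniform. Otherwise both terms involve the same non-empty set of random $u^f$. If one of these $f$ is not exceptional, the element vanishes with probability at most $\delta$. If all are exceptional, the element is constant. With one root, the constant is $\pm x_f$. With two roots, it is the sum or difference of the differences on two distinct old sides. In both cases it is non-zero by hypothesis.
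\end{proof}

We also need Valiant's theorem on {\it superconcentrators} \cite{V}. For each $d$ there is an acyclic digraph with $O(d)$ vertices and arcs, having $d$ sources called inputs and $d$ sinks called outputs, such that, for every $n\leq d$, any $n$ inputs are joined to any $n$ outputs by $n$ vertex-disjoint paths.

\begin{proof}[Proof of Theorem \ref{absorber}]
Note that $v\geq1/\delta_1$, since $[0]\in F$.

\smallskip
{\it Step 1: removing loops.} Call a tuple {\it proper} if its entries are distinct. By Lemma \ref{fresh}(ii), a cube can always be chosen with no loop on a new side. Applying (\ref{trade}) with one root writes any $\partial_Tx$ as a signed sum of $O(1)$ tuples, each having at most one pair of equal entries.

For each loop $\ell$ that arises, fix one such tuple $y^\ell$ containing it. If $y$ is another, reorder and translate so that $y$ and $y^\ell$ have the same repeated entry in positions 1 and 2. A cube with two roots then writes $\partial_Ty-\partial_Ty^\ell$ as a signed sum of proper tuples. Therefore $\partial_Tx-\sum_\ell c_\ell\partial_Ty^\ell$ is a signed sum of $O(1)$ proper tuples, where $c_\ell$ is the coefficient of $\ell$ in $\partial_Tx$. The terms $\partial_Ty^\ell$ cancel in any combination without loops.

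At the cost of a constant factor in $|\cP|$, we may thus assume that all tuples in $\cP$ are proper. After doubling the list, we may also assume that each has a fixed sign, and that each relevant $L$ is the signed sum of a sublist.

Add all labels occurring in $\cP$ to $F$. From now on, whenever we choose a fresh set, we add its labels to $F$. Only $O(|\cP|)$ labels will be added in total. So, for small $\delta_1$, all the choices supplied by Lemma \ref{fresh} remain possible. By part (i) of that lemma, every edge has a fresh link. Whenever several links of an edge $a$ are considered together below, all their labels and that of $a$ are distinct.

\smallskip
{\it Step 2: splitters.} For a proper tuple $x$, choose a cube with one root whose new sides carry a fresh set $P$. The new sides at $\{e\}$ give a link $W_e\subset P$ of the edge of $x$ in position $e$. These $m$ links are disjoint. The even vertices other than $\emptyset$ decompose $P$, and the odd vertices other than the singletons decompose $P-\sum_eW_e$.

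\smallskip
{\it Step 3: bridges.} Let $W,W'$ be links of $a$. Reorder and translate their tuples so that they agree in positions 1 and 2, where they represent $a$. Place them at the roots $\emptyset$ and $\{12\}$ of a cube whose new sides carry a fresh set $B$. The odd non-root vertices decompose $B+W$, and the even non-root vertices decompose $B+W'$. We call $B$ a {\it bridge} for $W,W'$.

In the first decomposition the edges of $W$ occur at distinct vertices $\{e\}$, all of whose other sides are new. So $B$ contains disjoint links $U_b$ of the edges $b\in W$, and $B-\sum_bU_b$ is decomposable.

Given links $W_1,\dots,W_d$ of $a$, take a bridge for each pair $W_i,W_{i+1}$, and call their union $D$ a {\it chain}. For every $j$, the sum $D+\sum_{i\neq j}W_i$ is decomposable: combine each bridge with the one of its two links that is farther from $j$.

\smallskip
{\it Step 4: clones.} Given links $W_1,\dots,W_d$ of $a$, we construct a fresh set $Y$ of size $O(d)$, called a {\it clone}, such that $Y+W_j$ is decomposable for every $j$.

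Take a fresh link $W_0$ of $a$. For each $i$ take a bridge $B_i$ for $W_0,W_i$, with links $U_{ib}\subset B_i$ of the edges $b\in W_0$. For each $b\in W_0$ take a chain $D_b$ for $U_{1b},\dots,U_{db}$. Put $Y=\sum_iB_i+\sum_bD_b$; note that $W_0$ is not part of $Y$. Then
$$Y+W_j=(B_j+W_j)+\sum_{i\neq j}\Big(B_i-\sum_bU_{ib}\Big)+\sum_b\Big(D_b+\sum_{i\neq j}U_{ib}\Big),$$
and every bracket is decomposable.

\smallskip
{\it Step 5: selectors.} Given links $W_1,\dots,W_d$ of $a$ and $0\leq n\leq d$, we construct a fresh set $Y$ of size $O(d)$, called a {\it selector}, such that $Y+\sum_{j\in J}W_j$ is decomposable whenever $|J|=n$.

Assign the $W_j$ to the inputs of a superconcentrator, and fix $n$ outputs. Give each internal vertex a fresh link of $a$. Then give each internal vertex a clone for its own link and the links of its in-neighbours. Give each fixed output a clone for the links of its in-neighbours. Let $Y$ be the union of the new links and the clones.

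Given $J$, take disjoint paths from the corresponding inputs to the fixed outputs. Combine the clone at each non-initial vertex of a path with the link of its predecessor. Combine the clone at each unused internal vertex with the link of that vertex. This gives the required decomposition.

\smallskip
{\it Step 6: the absorber.} For each entry $x$ of $\cP$ take a splitter $P_x$ with links $W_{x,e}$. Each occurrence of an edge $a$ in $\cP$ gives a link of $a$. Let $n(a)$ be the number of these occurrences in negative tuples. Take a selector $Y_a$ for all these links of $a$, with $n=n(a)$. Then $A=\sum_xP_x+\sum_aY_a$ has size $O(|\cP|)$ and is fresh with respect to the original $F$.

Let the set $L$ be the signed sum of a sublist. Call $x$ and its links {\it active} if $x$ is positive and in the sublist, or negative and not in it. An edge $a$ has exactly $n(a)+L(a)$ active links, where $L(a)\in\{0,1\}$ is its coefficient in $L$. Decompose $P_x$ for inactive $x$, and $P_x-\sum_eW_{x,e}$ for active $x$. Combine each $a\in L$ with one of its active links. For every $a$, combine the remaining $n(a)$ active links with $Y_a$. This decomposes $A+L$.
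\end{proof}

\section{The main result}

In this section $T=G$. We use the following consequence of a theorem of Kahn.

\begin{thm}[\cite{Kahn}]\label{kahn}
For all $m$ and $\eta>0$ there is $\gamma>0$ with the following property. Suppose that an $m$-uniform hypergraph, with repeated edges allowed, has all degrees at most $\Delta$, and that any two vertices lie in at most $\gamma\Delta$ common edges. Then its edges can be partitioned into at most $(1+\eta)\Delta$ matchings.
\end{thm}

In the next lemma it is essential that $\delta_2$ does not depend on $\eta$.

\begin{lem}\label{almost}
There is $\delta_2=\delta_2(k)>0$ such that the following holds for every $\eta>0$ and all $v$ large in terms of $k$ and $\eta$. If $Y\subset[G\setminus I]$ contains all but at most $\delta_2v$ of the classes of $G$, then some decomposable subset of $Y$ contains all but at most $\eta v$ classes of $Y$.
\end{lem}
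\begin{proof}
Let $\cE$ be the set of tuples $x$ for which $\partial x$ consists of $m$ distinct classes of $Y$. Let $[g]\in Y$. By Lemma \ref{fresh}(i), a uniform tuple with $x_{12}=g$ lies in $\cE$ with probability $1-O(\delta_2)$. Hence so does a uniform element of $\cZ$. Moreover, each $a\in Y$ occurs in $(1-\theta_a)D$ tuples of $\cE$, where $D=2mv^{k-2}$ and $0\leq\theta_a=O(\delta_2)$.

For each $a=[g]\in Y$, condition the identity of Lemma \ref{decoder} on all its tuples lying in $\cE$. This event has probability at least $\frac12$ if $\delta_2$ is small. Taking expectations and dividing by $N$, we get a real function $\psi_a$ on $\cE$ with $\sum_x\psi_a(x)\partial x=a$. The distributions in that lemma give $\psi_a(x)=O(v^{2-k})$ if $[x_{12}]=a$, and $\psi_a(x)=O(v^{1-k})$ otherwise. So $\sum_a|\psi_a(x)|=O(1/D)$ for each $x$. The weights
$$w(x)=1+D\sum_{a\in Y}\theta_a\psi_a(x)=1+O(\delta_2)$$
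therefore lie between 0 and 2, and they satisfy $\sum_{x\in\cE}w(x)\partial x=D\cdot Y$.

Form a hypergraph on $Y$ with $\lfloor vw(x)\rfloor$ copies of $\partial x$ for each $x\in\cE$. Its degrees lie between $(v-1)D$ and $vD$. Two classes occur together in $O(v^{k-3})$ tuples, hence in $O(D)$ edges of this hypergraph. By Theorem \ref{kahn}, some matching covers at least $(1-1/v)|Y|/(1+\eta)$ classes. Since $|Y|\leq v/2$, the assertion follows.
\end{proof}

\begin{thm}\label{exact}
There is $\varepsilon=\varepsilon(k)>0$ with the following property. Let $X=-X$ be a subset of $G\setminus I$ with $|X|\geq(1-\varepsilon)v$ and $[X]\in\Lambda(G)$. Then $X$ is the list of differences of a family of zero-sum $k$-subsets of $G$.
\end{thm}
\begin{proof}
We must show that $[X]$ is decomposable. Choose $\rho$ small in terms of $k$, and then $\varepsilon$ small in terms of $\rho$. Since $0\notin X$, we have $v\geq1/\varepsilon$.

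Repeated use of Lemma \ref{fresh}(i) gives each $a\in[X]$ at least $cv$ pairwise disjoint links inside $[X]$, where $c=c(k)>0$. Select each class of $[X]$ independently with probability $\rho$. By Chernoff's bound, some outcome $R$ has size at most $\rho v$ and contains at least $\mu v$ disjoint links of every $a\in[X]$, where $\mu=c\rho^{m-1}/2$.

Take the list $\cP$ given by Lemma \ref{pool} for $R$. Apply Theorem \ref{absorber} with $F=R\cup[G\setminus X]$. We get a set $A\subset[X]\setminus R$ of size $O(\rho v)$ such that $A+L$ is decomposable for every subset $L$ of $R$ belonging to $\Lambda(G)$.

By Lemma \ref{almost}, we can decompose all but at most $\mu v/m$ classes of $[X]\setminus(R\cup A)$. Combine these remaining classes, one at a time, with pairwise disjoint links inside $R$. This is possible because fewer than $\mu v$ classes of $R$ are ever used.

What is left of $[X]$ is $A+L$ for some $L\subset R$. Since $[X]$, $A$ and the part already decomposed belong to $\Lambda(G)$, so does $L$. Hence $A+L$ is decomposable.
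\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Proposition \ref{necessary}. Conversely, let $kG=0$, and let $\cH$ be a balanced partial spread of size $s$ with leave $X$. Then (\ref{adm}) holds and $k$ is not singly even. If $k\geq6$, Proposition \ref{lattice} gives $[X]\in\Lambda(G)$. Theorem \ref{exact} and Lemma \ref{DF} then produce the design, provided that $ks\leq\varepsilon v$.

If $k$ is not a prime power, then $s\leq v_p$ for two different primes $p$. So $s\leq\sqrt v$, which suffices.

If $k=2^n\geq8$, each member contains an involution. So $s\leq|I|=v/|2G|\leq v/C$, which also suffices.

If $k$ is an odd prime, then $G$ is a vector space over $\F_k$ and we take its affine lines. If $k$ is a higher power of an odd prime, then $G$ has a non-cyclic subgroup $H$ of order $k$, as $v>k$. By Lemma \ref{odd}, $\{H\}$ is balanced, and we use it in place of $\cH$.

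Finally, let $k=4$ and $G=\Z_2^a\times\Z_4^b$. By (\ref{adm}), $a$ is even. The members of $\cH$ partition the involutions into triples, so $a+b$ is even. Hence $G$ is a module over $\Z_4[\zeta]$, where $\zeta^2+\zeta+1=0$. The twelve units of this ring are exactly the differences of the zero-sum set $B=\{0,1,\zeta,\zeta^2\}$. They act freely on $X=G\setminus I$, because every non-zero ideal contains 2. The sets $Bg$, with one $g$ from each orbit, form the family required by Lemma \ref{DF}.
\end{proof}

\section{The number of points}

A partial spread of $s$ subgroups of order $k$ in $G$ gives a partial spread of $s$ subgroups of order $k_p$ in each $G_p$. Conversely, such partial spreads in the $G_p$ can be indexed arbitrarily and multiplied together. For given $v$ and $k$, the condition at $p$ involves only the partial spread in $G_p$. So, once $s\equiv1\pmod k$ is fixed, we may treat the primes separately.

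We recall a standard construction (see \cite{B}). Let $U$ have codimension $d$ in an $\F_p$-space $V$, with $\dim U\geq d$. Identify $U$ with a field, and $V$ with $D\times U$ for a $d$-dimensional subspace $D$ of $U$. The non-zero vectors of the subspaces
\begin{equation}\label{peel}
\{(x,cx):x\in D\},\qquad c\in U,
\end{equation}
partition $V\setminus U$. We call this {\it peeling} $V$ down to $U$.

\begin{lem}\label{partial}
If $s\equiv1\pmod{p^d}$ and $0<s(p^d-1)\leq p^b-1$, then $\F_p^b$ has a partial spread of $s$ subspaces of dimension $d$.
\end{lem}
\begin{proof}
Peel until the dimension is less than $2d$, and then take one more subspace. This gives $s_0\equiv1\pmod{p^d}$ subspaces and leaves fewer than $p^d(p^d-1)$ vectors. Hence $s<s_0+p^d$, and so $s\leq s_0$.
\end{proof}

Call a set of points of $PG(b-1,3)$ {\it null} if every quadratic form sums to zero on it. Equivalently, the matrix having these points as columns generates a self-orthogonal ternary code.

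\begin{lem}\label{null}
Let $\theta=(3^b-1)/2$, and let $13\leq s\leq\theta$ with $s\equiv1\pmod3$. Then $PG(b-1,3)$ has a null set of size $s$ if and only if $\theta-s\notin\{3,6\}$.
\end{lem}
\begin{proof}
By Lemma \ref{odd}, projective subspaces of positive dimension are null. Hence affine planes and complements of null sets are null.

If a null set of size $c$ spans a vector space of dimension $d$, then $2d\leq c\leq(3^d-1)/2$. This excludes $c=3$. For $c=6$ it forces a self-dual ternary code, whereas the length of such a code is divisible by 4. This proves necessity.

For sufficiency, the case $b=3$ is trivial. In $PG(3,3)$ a plane has size 13, and unions of lines of a spread give 16, 28 and 40. The complements of one or two parallel affine planes give 31 and 22. An elliptic quadric $O$ has 10 points, of which 6 or 9 lie off any given plane. It is null because the squares of linear forms span the quadratic forms. Let $\ell,\ell'$ be two lines through $P\in O$ in the tangent plane $\pi$ at $P$. Then $O\cup(\pi\setminus\ell)$ is null of size 19. Also $(O\cup\ell\cup\ell')\setminus\{P\}$ is null, since $P$ lies in all three sets, and its complement has size 25.

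For $b\geq4$, the points outside a fixed $PG(3,3)$ can be partitioned into affine planes. Adding these to the sets of sizes $13,16,19,22,25,28,31,40$ gives every required size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum}]
By Theorem \ref{main}, we must decide for which $s\equiv1\pmod k$ suitable Sylow subgroups and partial spreads exist. Since $k\geq12$, either $s=1$ or $s\geq13$.

\smallskip
{\it Odd primes.} Counting elements shows that (S1) is necessary. If $k_p\neq3$, it is also sufficient at $p$: take $G_p$ elementary abelian and apply Lemmas \ref{partial} and \ref{odd}.

If $k_3=3$, then $G_3$ is elementary abelian. For $v_3=3$ we have $s=1$, and Lemma \ref{odd} turns the condition at 3 into $v\equiv k\pmod9$. This is the obstruction found in \cite[Section 4]{BN}. For $v_3>3$, the condition says that the subgroups $H_3$ form a null set. A single point is not null, so Lemma \ref{null} gives (S2).

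\smallskip
{\it The prime $2$ when $k_2=4$.} Condition (B1) says that the $H_2$ partition $I$ into 2-dimensional subspaces. This is possible exactly when $|I|=3s+1$ is a power of 4. A group $G_2$ with this $I$ and $4G_2=0$ exists exactly when $|I|\leq v_2\leq|I|^2$. The right side of (\ref{two}) is zero, so (\ref{two}) holds for $s>1$ by Lemma \ref{rank}.

For $s=1$ the group $G_2$ has rank 2, so its cubic tests are quadratic forms. There are three cases.
\begin{itemize}
\item $G_2=\Z_2^2$. Here $\sigma_\varphi(G_2)=0$ and $2\tau_\varphi(I)=0$, while $\tau_\varphi(I)=\frac12$ for $\varphi(x,y)=xy/2$. So (\ref{two}) means $w\equiv w'\pmod4$, that is, $v\equiv k\pmod{16}$.
\item $G_2=\Z_4\times\Z_2$. The form $xy/2$ has $\sigma_\varphi(G_2)=\frac12$ and $\tau_\varphi(I)=0$, so (\ref{two}) fails.
\item $G_2=\Z_4^2$, with basis $g,h$. Both $\sigma_\varphi(G_2)$ and $\tau_\varphi(I)$ equal $8\varphi(g)+8\varphi(h)+4\beta(g,h)=0$, so (\ref{two}) holds.
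\end{itemize}
This proves (a).

\smallskip
{\it The prime $2$ when $k_2=2^n\geq8$.} Put $r=\lceil a/n\rceil$. Since $2^nG_2=0$, we have $|I|\geq2^r$. So (B1) forces $s\geq(2^r-1)/(k_2-1)$. We claim that, for large $a$, conditions (B1) and (\ref{two}) can be met with $s\equiv1\pmod k$ and $s\leq2^r/(k_2-1)+O(1)$.

Take $G_2=P\times\Z_{2^{a-n(r-1)}}$ with $P=\Z_{2^n}^{r-1}$. Choose a subspace $U$ of $I(P)$ whose dimension is congruent to $r$ modulo $n$ and lies between $2k$ and $2k+n$. Peel $I$ repeatedly down to $U$ using $n$-dimensional subspaces, and take these as members. Then peel $U$ at most twice using 2-dimensional subspaces, to reach a space whose dimension is divisible by 3. Regard this space as $\F_8^j$, where $j\geq k/2$, and partition it into its 1-dimensional $\F_8$-subspaces.

Counting non-zero vectors shows that the total number $s$ of parts of $I$ is $1$ modulo 4. For two basis vectors $x,y$ of $\F_8^j$, we may replace $\F_8x$, $\F_8y$, $\F_8(x+y)$ by the seven subspaces $\{0,cx,cy,c(x+y)\}$, $c\in\F_8^*$. This increases $s$ by 4. Fewer than $k/4$ replacements, on disjoint pairs of basis vectors, achieve $s\equiv1\pmod k$. Clearly $s\leq2^r/(k_2-1)+|U|$.

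Mark a non-zero vector in each part inside $U$. In (\ref{peel}) mark $(x_0,cx_0)$ for a fixed $x_0\neq0$, and in a replacement mark $cx$. In the 3-dimensional parts mark any non-zero vector. The marked vectors of the 2-dimensional parts sum to zero.

Let $D\subset U$ be a part of dimension $d\in\{2,3\}$. Write its marked vector as $2^{n-1}y$ with $y\in P$, and replace $D$ by $H=\langle2^{d-1}y\rangle+D$. Then $|H|=2^n$ and $I(H)=D$. We thus obtain a partial spread of $G_2$ satisfying (B1).

By Lemma \ref{rank}, it remains to show that the $\sigma_\varphi(H)$ sum to zero. The elementary abelian members contribute nothing. Cubic tests vanish on the other members, since these lie in $2P$. A quadratic form on $G_2$ satisfies $2^n\beta=0$ and $2^{n+1}\varphi=0$. As $n\geq3$, its restriction to $2P$ is invariant under translation by $I(P)$. Hence
$$\sigma_\varphi(H)=2^{d-1}4^{d-1}\Big(\sum_{0<i<2^{n-d}}i^2\Big)\varphi(y).$$
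The inner sum is empty if $n=d$, and is an odd multiple of $2^{n-d-1}$ otherwise. So $\sigma_\varphi(H)$ is $0$ for $d=3$ and $2^n\varphi(y)$ for $d=2$. The map $2^n\varphi$ is additive and vanishes on $2P$. By the choice of marks, the elements $y$ with $d=2$ have their sum in $2P$. The claim follows.

By a theorem of P\'olya \cite{P}, the gaps between consecutive integers composed of primes from a fixed finite set tend to infinity. For odd $p$, the integers $2^r(k_p-1)$ and $v_p(k_2-1)$ have different parities, so they are distinct. Hence the distance between $2^r/(k_2-1)$ and $v_p/(k_p-1)$ tends to infinity with $a$, uniformly in $v_p$. If the inequality in (b) fails for some $p$, the lower bound on $s$ therefore contradicts (S1). If it holds for all $p$, the value of $s$ in the claim satisfies (S1) and (S2). This proves (b).
\end{proof}

\begin{rem}
For $8\mid k$, part (b) omits finitely many values of $v_2$. For these values and large $v$, the criterion in (a) still holds with (S3) replaced by the following requirement: some group of order $v_2$ and exponent dividing $k_2$ has a partial spread of $s$ subgroups of order $k_2$ satisfying (B1) and (\ref{two}). This is a finite check, for which we have no closed formula.
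\end{rem}

\begin{proof}[Proof of Corollary \ref{powers}]
We may assume that $k$ is not a prime power. The number $v=k^t$ satisfies (\ref{adm}), and $v_p\geq3^t$ for odd $p\mid k$. If $k$ is odd, take $s=k+1$. If $8\mid k$, apply part (b), where $\lceil a/n\rceil=t$. If $k_2=4$, take the least $j\geq t/2$ with $4^{j-1}\equiv1\pmod{3k/4}$, and put $s=(4^j-1)/3$. Then $s\equiv1\pmod k$ and $s=O(2^t)$, so (S1)--(S3) hold for large $t$.
\end{proof}

\begin{ex}
Let $k=12$. Condition (\ref{adm}) says that $v=2^a3^b$ with $a\geq2$, $b\geq1$ and $a\equiv2b\pmod{10}$. For large such $v$, a super-regular $2$-$(v,12,1)$ design exists if and only if
$$2j\leq a\leq4j\quad\text{and}\quad2^{2j+1}<3^{b+1}\quad\text{for some }j\in\{4,7,10,\dots\}.$$
Here $s=(4^j-1)/3$. The exceptions in (S2) would require $3^{b+1}-2^{2j+1}\in\{19,37\}$, which is impossible modulo 80.
\end{ex}

\begin{ex}
Let $k=15$, and let $v=3^a5^b\equiv15\pmod{210}$ be large. A super-regular $2$-$(v,15,1)$ design exists if and only if $a=1$, or $a\geq4$ and $b\geq3$. One takes $s=1$ or $s=16$, respectively.
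\end{ex}

\section{Strictly additive designs which are not regular}

We now let a small non-invariant configuration take the place of the partial spread.

\begin{proof}[Proof of Theorem \ref{strict}]
Put $q=k_p$ and $c=k/q$, and let $G$ be the additive group of $\F_v$. Fix a power $a\geq q^2$ of $p$, independent of $v$, with $a=1+jc(k-1)$ for some integer $j$. Then $v\equiv a\pmod{k(k-1)}$. Choose subgroups $K_0\leq K\leq G$ of orders $q^2$ and $a$. We work with $T=\{0\}$, and let $L$ be the set of all 2-subsets of $K$.

We first write $L$ as an integer combination of terms $\partial_Tx$. Define the {\it development} of a class $[g]$ of $K$ to be $\sum_{h\in K}\{h,h+g\}$, and extend linearly. Since $a$ is odd, $L$ is the development of $[K\setminus\{0\}]$. The development of $\partial x$ is the sum of $\partial_T$ over the translates of $x$ by $K$.

Take a spread of $K_0$ by $q+1$ subgroups of order $q$. For every coset in $K$ of one of these subgroups, list each of its elements $c$ times. This gives a zero-sum tuple. The sum of $\partial_T$ over all these tuples is the development of
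$$D=c^2[K_0\setminus\{0\}]+(q+1)\binom c2[0].$$
The coefficient sum of $D$ is $(q+1)c(k-1)/2$, so that of $[K\setminus\{0\}]-jD$ is $-jm$. As $K$ and $K_0$ are not cyclic, Lemma \ref{odd} and Proposition \ref{lattice} give $[K\setminus\{0\}]-jD\in\Lambda(K)$. Developing, we obtain $L$ as a signed sum of $O(1)$ terms $\partial_Tx$.

Theorem \ref{absorber}, with $F=[K]$, gives a set $A$ of $O(1)$ pairs, with distinct labels outside $[K]$, such that $A$ and $A+L$ are decomposable. Let $X$ consist of the elements of $G\setminus K$ whose class is not a label of $A$. The set of labels of $A$ lies in $\Lambda(G)$ because $A$ is decomposable. So does $[G\setminus K]$, by Lemma \ref{odd} and Proposition \ref{lattice}. Hence Theorem \ref{exact} applies to $X$. The translates of the resulting family cover each pair with difference in $X$ exactly once.

Let $S$ be a set of coset representatives for $K$ in $G$. The remaining pairs are partitioned by the translates of $A\cup L$ by elements of $S$ and the translates of $A$ by elements of $G\setminus S$. Each of these splits into zero-sum blocks, because $kG=0$. This completes the design.

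If $k$ is not a prime power, then $v$ is neither $0$ nor $1$ modulo $k$. By \cite[Theorem 3.1]{BN}, a $2$-$(v,k,1)$ design which is regular under an abelian group has $v\equiv1$ or $k\pmod{k(k-1)}$. The last assertion follows.
\end{proof}

\section{Open questions}

When $k$ is a power of 2 the possible values of $v$ are known, but Theorem \ref{main} does not cover all large groups.
\begin{itemize}
\item[(1)] For $k=2^n\geq8$, which large groups with $|2G|$ bounded carry a super-regular Steiner 2-design with block size $k$?
\end{itemize}
Theorem \ref{strict} deals only with elementary abelian groups of odd order.
\begin{itemize}
\item[(2)] For a given $k$, which large groups $G$ carry a strictly $G$-additive $2$-$(v,k,1)$ design?
\end{itemize}
Finally, the problem posed in \cite{BN} of finding examples of manageable size remains open. The following is a concrete instance.
\begin{itemize}
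\item[(3)] What is the least $v>12$ for which a super-regular $2$-$(v,12,1)$ design exists?
\end{itemize}

\end{document}
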